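# Total widths of heavy Higgs bosons beyond one loop in two Higgs doublet models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The program H-COUP 3 evaluates two-body decays of additional Higgs bosons at one loop. We go one order further for the total widths of $H$, $A$ and $H^\pm$ in the two Higgs doublet model, at leading power in the ratio of the electroweak scale to the heavy mass. We obtain in closed form the complete next-to-leading order (NLO) corrections to the inclusive fermionic and three-boson widths. In the gaugeless limit we also obtain the next-to-next-to-leading order (NNLO) total width in the Higgs, top Yukawa and strong couplings, through second order in the top Yukawa coupling of the heavy doublet. The two-loop quartic corrections to each fermionic partial width follow as well. For representative couplings, the three-boson width is reduced by 15–33%.

## I. Introduction

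The Higgs boson observed at the LHC agrees so far with the Standard Model (SM), but the number of Higgs fields is unknown. A second doublet is consistent with the data if it is heavy. Interpreting searches for its components requires their branching ratios, and hence their total widths.

H-COUP 3 [1], based on Ref. [2], gives the two-body decay rates at one loop in the two Higgs doublet model (THDM) and two other models. Related tools are described in Refs. [3,4]. For heavy states, the sum of two-body rates is incomplete at this order. Domingo and Paßehr showed in supersymmetric models that real $W$ and $Z$ emission compensates the Sudakov logarithms [5], and that three-boson decays overtake two-boson decays at a few TeV [6]. Ref. [7] discusses $H\to hhh$ in the THDM.

Apart from QCD corrections, the best accuracy we know of is one loop for two-body decays plus tree level for three-body decays. Three-boson widths are then known only at leading order (LO), and Ref. [6] assigns them an uncertainty of order 100% in the minimal supersymmetric SM. Two-loop results exist for trilinear couplings [8], for external-leg logarithms [9] and for a heavy SM Higgs boson [10], but not for these widths.

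In this paper we compute the next order, which is the imaginary part of a three-loop self-energy. The result is given in Eqs. (5)–(11). It holds at leading power in the heavy mass, and the three-loop terms that remain unknown are listed in Sec. III C.

Section II defines the model. Section III gives the widths, Sec. IV explains how they combine with H-COUP, Sec. V contains examples, and Sec. VI is a summary. The integrals are evaluated in the appendices.

## II. Model and heavy-mass limit

We consider the CP-conserving THDM with third-generation Yukawa couplings. Let $\Phi_1$ be the light doublet and $\Phi_2$ the heavy one; this is not the $Z_2$ basis of Ref. [1]. The quartic potential is

$$V_4=\tfrac12\Lambda_{ij,kl}(\Phi_i^\dagger\Phi_j)(\Phi_k^\dagger\Phi_l),\qquad \Lambda_{ij,kl}=\Lambda_{kl,ij}=\Lambda_{ji,lk}.$$

The usual couplings $Z_1,\dots,Z_7$ are, in order, $\Lambda_{11,11}$, $\Lambda_{22,22}$, $\Lambda_{11,22}$, $\Lambda_{12,21}$, $\Lambda_{12,12}$, $\Lambda_{11,12}$ and $\Lambda_{22,12}$. We write $Z_{345}=Z_3+Z_4+Z_5$. The Yukawa interactions are

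$$-\mathcal L_Y=y_{t,i}\bar Q\tilde\Phi_it_R+y_{b,i}\bar Q\Phi_ib_R+y_{\tau,i}\bar L\Phi_i\tau_R+{\rm h.c.},$$

with $y_{f,1}=y_f$ and $y_{f,2}=\xi_f=\zeta_fy_f$. The factors $\zeta_f$ are arbitrary, so all four types of Ref. [1] are included.

For a heavy mass $m\gg v\simeq246$ GeV we use the effective theory of Beneke, Chapovsky, Signer and Zanderighi [11]. Modes of virtuality $m^2$ are integrated out at $v=0$ in dimensional regularization. What remains of $\Phi_2$ is a static doublet $\chi$ of velocity $u$, with

$$\mathcal L=\chi^\dagger\left(iu\cdot D+\tfrac i2\Gamma\right)\chi+O(1/m).$$

As shown in Ref. [11], $m^2-im\Gamma$ is the pole determined by the hard self-energy, and it is gauge independent.

The damping term is proportional to the conserved number $\chi^\dagger\chi$, so physics at the scale $v$ cannot change it. Gauge invariance and the equation of motion leave no correction to it of relative order $1/m$. Therefore, up to logarithms in the remainder,

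$$\Gamma(H),\ \Gamma(A),\ \Gamma(H^\pm)=\Gamma+O(v^2/m).\tag{1}$$

The physical masses differ from $m$ by $O(v^2/m)+O(\alpha m_W)$. Transitions within the multiplet are suppressed by at least three powers of these small splittings and are left out.

## III. Renormalized self-energies and decay rates

### A. Renormalization scheme

All couplings are $\overline{\rm MS}$ couplings at $\mu=m$, and $m$ is defined by the real part of the pole. We write the inverse propagator as ${\rm diag}(p^2,p^2-m_0^2)+\Pi_{ij}(p^2)$.

The basis is fixed by $\Pi_{12}(0)=0$, and at leading power $\Pi_{11}(0)=0$. These conditions and the definition of $m$ remove all momentum-independent insertions. The pole equation gives

$$m\Gamma=\frac{{\rm Im}\,\Pi(m^2)}{1+{\rm Re}\,\Pi'(m^2)},\qquad \Pi=\Pi_{22}-\frac{\Pi_{12}^2}{p^2+\Pi_{11}}.\tag{2}$$

The first neglected term is proportional to $\Gamma^2\,{\rm Im}\,\Pi''$. At three loops it is of sixth order in the $\xi_f$.

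### B. Two-point functions

Let $\kappa=1/(16\pi^2)$ and $\ell=\ln[m^2/(-p^2-i0)]$. The fermion loop and the scalar sunrise diagrams contribute

$$\Pi_{ij}\supset\kappa\,T_{ij}\,p^2(2+\ell)+\kappa^2\sum_{n=0}^3N^{(n)}_{ij}S_n(p^2),\qquad T_{ij}=\sum_fN_c^fy_{f,i}y_{f,j}.\tag{3}$$

Here $S_n$ is the renormalized sunrise integral with $n$ heavy lines, normalized by $S_0=p^2(13/8+\ell/2)$. Contracting the isospin indices gives

$$N^{(n)}_{ij}=\sum_{klr}\Lambda_{ik,lr}\left(2\Lambda_{jk,lr}+\Lambda_{jr,lk}\right),\tag{4}$$

where exactly $n$ of $k,l,r$ equal 2.

We define $A_n={\rm Re}[S_n(m^2)-S_n(0)]/m^2$ and $D_n={\rm Re}\,S_n'(m^2)$. The quantity $b_n$ is the one-loop bubble with $n$ heavy lines, averaged over three-body phase space. The corresponding term in the known one-loop expression for $16\pi^2\,dZ_6/d\ln\mu$ [12] is called $\beta_n$. Table I lists these quantities, and Appendix C derives the constants.

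**Table I.** Coupling factors and loop constants.

| $n$ | $N_{22}^{(n)}$ | $N_{12}^{(n)}$ | $\beta_n$ |
|---|---|---|---|
| 0 | $3Z_6^2$ | $3Z_1Z_6$ | $12Z_1Z_6$ |
| 1 | $2(Z_3^2+Z_3Z_4+Z_4^2)+3Z_5^2$ | $3Z_{345}Z_6$ | $(6Z_3+8Z_4+10Z_5)Z_6$ |
| 2 | $9Z_7^2$ | $3Z_{345}Z_7$ | $(6Z_3+4Z_4+2Z_5)Z_7$ |
| 3 | $3Z_2^2$ | $3Z_2Z_7$ | – |

| $n$ | $A_n$ | $D_n$ | $b_n$ |
|---|---|---|---|
| 0 | $\frac{13}8$ | $\frac98$ | $\frac72$ |
| 1 | $\frac{17}8-\frac{\pi^2}6$ | $\frac58$ | $\frac92-\frac{\pi^2}3$ |
| 2 | $\frac{21}8-\frac{\sqrt3\pi}2$ | $\frac18+\frac{\pi}{2\sqrt3}-\frac{\pi^2}9$ | $\frac{11}2-\sqrt3\pi$ |
| 3 | $\frac{25}8-2\sqrt3\,{\rm Cl}_2(\frac\pi3)$ | $-\frac38$ | – |

### C. Radiative corrections to the total width

The total width is

$$\Gamma=\frac{m}{16\pi}\left[T_{22}+\kappa\,G_2+\kappa^2G_3\right],\qquad G_3=G_B+G_{Y}+G_{\rm box}+G_t.\tag{5}$$

The complete two-loop coefficient is

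$$\begin{aligned}G_2={}&\tfrac32Z_6^2+\sum_fN_c^f\xi_f^2\left[\tfrac{17}2C_f+\left(5-\tfrac{4\pi^2}3\right)C_\Phi\right]-\tfrac74F_1-\tfrac14F_2\\&+30\,y_ty_b\xi_t\xi_b+(24-\pi^2)\xi_t^2\xi_b^2-T_{22}^2-4T_{12}^2,\end{aligned}\tag{6}$$

where

$$F_i=3\xi_t^2(3y_{t,i}^2+y_{b,i}^2)+3\xi_b^2(3y_{b,i}^2+y_{t,i}^2)+3\xi_\tau^2y_{\tau,i}^2,\qquad C_\Phi=\tfrac34g^2+\tfrac14g'^2,$$

$$C_t=\tfrac83g_s^2+\tfrac34g^2+\tfrac{17}{36}g'^2,\quad C_b=\tfrac83g_s^2+\tfrac34g^2+\tfrac5{36}g'^2,\quad C_\tau=\tfrac34g^2+\tfrac54g'^2 .$$

The first term of $G_2$ is the known LO three-boson width. The gauge terms are derived in Appendix A and the irreducible Yukawa terms in Appendix B. The last two terms come from inserting Eq. (3) into Eq. (2).

At three loops we find

$$G_B=\tfrac32Z_6^2\left[\left(54-\tfrac{4\pi^2}3\right)C_\Phi-\tfrac{27}2T_{11}\right]-\tfrac32Z_6\sum_{n=0}^2b_n\beta_n,\tag{7}$$

$$\begin{aligned}G_Y={}&\left(\tfrac{\pi^2}3-\tfrac72\right)N_{12}^{(1)}T_{12}+\left(\tfrac{\pi^2}3-\tfrac{13}4\right)N_{22}^{(1)}T_{22}-\tfrac32Z_6^2T_{22}-2N_{12}^{(0)}T_{12}\\&-\sum_{n=0}^3\left[D_nN_{22}^{(n)}T_{22}+2A_nN_{12}^{(n)}T_{12}\right],\end{aligned}\tag{8}$$

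$$G_{\rm box}=117\,Z_6\,\xi_ty_t^3+9\xi_t^2y_t^2\left[\left(10-\tfrac{2\pi^2}3\right)(Z_3+Z_4)+\left(8-\tfrac{2\pi^2}3\right)Z_5\right],\tag{9}$$

$$\begin{aligned}G_t=3\xi_t^2\Big[&\left(\tfrac{5219}{16}+3\zeta(3)-15\pi^2\right)y_t^4+\left(-800+96\zeta(3)+30\pi^2\right)y_t^2g_s^2\\&+\left(\tfrac{8461}9-248\zeta(3)-20\pi^2\right)g_s^4\Big].\end{aligned}\tag{10}$$

Exactly three classes of three-loop terms are omitted:

1. terms with $g$ or $g'$ and no quartic coupling;
2. terms with four or more Yukawa or strong couplings that involve a $b$ or $\tau$ Yukawa coupling;
3. terms of third or higher order in $\xi_t$.

Thus both decay channels are complete at NLO. For $g=g'=0$ and top Yukawa couplings only, the total width is complete at NNLO through order $\xi_t^2$.

To derive Eqs. (7)–(10), note that a three-loop graph with $k$ quartic vertices carries $6-2k$ Yukawa or gauge couplings. Only cuts through light lines contribute. We take each value of $k$ in turn.

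**Three quartic vertices.** The one-loop amplitude for $\Phi_2\to3\Phi_1$ is a sum of bubbles. In its interference with the tree amplitude, it shifts $Z_6$ by $-\frac\kappa2\sum_nb_n\beta_n$. This gives the last term of Eq. (7).

**Two quartic vertices.** A gauge line does not change the doublet index, so it contributes only when added to the massless sunrise. Appendix A gives the resulting $C_\Phi$ term.

Two Yukawa vertices form a fermion bubble. If the bubble sits inside the sunrise, it gives the $T_{11}$ term of Eq. (7) and the first two terms of Eq. (8), as shown in Appendix C. The other terms of Eq. (8) are the products of the two terms of Eq. (3) generated by Eq. (2).

**One quartic vertex.** Each side of a cut is odd in the couplings $\xi_f,Z_6,Z_7$. Graphs with four gauge couplings therefore have no cut.

Graphs with two gauge and two Yukawa couplings do not contribute either. Without its gauge line, such a graph has a closed loop attached only to the quartic vertex. If the gauge line ends on this loop twice or not at all, the loop is a mass insertion and is removed by Sec. III A. If it ends there once, the loop is the correlator of a conserved current with a scalar bilinear. This has the form $k^\mu f(k^2)$, and the Ward identity gives $f=0$.

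With four Yukawa couplings, the only graph that is not a mass insertion joins the quartic vertex to a fermion box. Appendix D 1 evaluates it and gives Eq. (9).

**No quartic vertex.** At order $\xi_t^2$ there is no internal heavy line. Appendix D 2 then gives Eq. (10).

The last line of Eq. (8) comes from two-fermion cuts. It therefore also gives the two-loop quartic correction to each fermionic two-body width of $H$, $A$ and $H^\pm$ at leading power:

$$\frac{\delta\Gamma_f}{\Gamma_f^{\rm LO}}=-\kappa^2\sum_{n=0}^3\left[D_nN_{22}^{(n)}+\frac2{\zeta_f}A_nN_{12}^{(n)}\right].\tag{11}$$

The appendices contain three checks against published results:

- The heavy-line gauge correction reproduces the leptoquark width of Ref. [13].
- The $g_s^4$ term equals the NNLO QCD coefficient for six flavours [14].
- The terms with $Z_1$ reproduce those implied by the three-loop SM anomalous dimension of Ref. [15].

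## IV. Combination with H-COUP

The power corrections in Eq. (1) include the two-boson widths. At LO they sum to $3Z_6^2v^2/(8\pi m)$ for $H$ and to $Z_6^2v^2/(16\pi m)$ for $A$ and $H^\pm$. The LO three-boson width $3Z_6^2m/(512\pi^3)$ exceeds them above 6.2 TeV and 2.5 TeV, respectively. At a few TeV one should therefore keep the exact masses in the lower orders:

$$\Gamma(\phi)=\Gamma^{\text{1-loop}}_{\text{2-body}}(\phi)+\Gamma^{\rm tree}_{\text{3-body}}(\phi)+\frac{m_\phi}{16\pi}\kappa^2G_3,\qquad\phi=H,A,H^\pm.\tag{12}$$

The first term is the quantity computed by H-COUP, and the second is the non-resonant contribution of Refs. [5,6]. Both must be expanded strictly to NLO in the couplings of Sec. III A, which also avoids counting the $g_s^4$ term twice. Their sum then reduces to the first two terms of Eq. (5) at leading power. The conversion from the on-shell inputs of H-COUP to these couplings is not carried out here.

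## V. Numerical examples

The numbers below follow by direct substitution. We take the representative values $g^2=0.40$, $g'^2=0.13$, $g_s^2=1.0$, $y_t^2=0.70$ and $Z_1=0.20$.

For a fermiophobic doublet ($\xi_f=0$), Eq. (7) gives

$$\frac{\Gamma}{\Gamma_{\rm LO}}=0.853-0.046Z_3-0.061Z_4-0.077Z_5-0.0007\,(3Z_3+2Z_4+Z_5)\frac{Z_7}{Z_6}.$$

The constant consists of $+8.6\%$ from the gauge interactions, $-18.0\%$ from the top quark and $-5.3\%$ from $Z_1$. For $Z_3=Z_4=Z_5=1$ and $Z_7=Z_6$, the total reduction is 33%.

In the Type-I THDM at large $\tan\beta$, one has $\xi_t=y_t\cot\beta$, $Z_6\simeq(Z_1-Z_{345})\cot\beta$ and $Z_7\simeq(Z_{345}-Z_2)\cot\beta$. Our gaugeless NNLO result is then complete at order $\cot^2\beta$. Table II shows an example. The new three-loop terms are as large as the known QCD term and cancel it at this point.

**Table II.** Corrections relative to the LO top-quark width in the Type-I THDM, for $Z_2=Z_3=Z_4=Z_5=1$.

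| Two loops | % | Three loops | % |
|---|---|---|---|
| QCD | $+14.4$ | QCD | $+1.78$ |
| top Yukawa | $-7.6$ | rest of $G_t$ | $-0.73$ |
| three bosons | $+3.5$ | $G_B$ | $-1.16$ |
| electroweak gauge | $+0.2$ | $G_Y+G_{\rm box}$ | $-0.07$ |

## VI. Summary

We have extended the total widths of the heavy THDM Higgs bosons by one loop order at leading power in $v/m$. The fermionic and three-boson channels are now both known inclusively at NLO in all couplings. The gaugeless width is known at NNLO through order $\xi_t^2$. The correction to the three-boson channel is large and depends strongly on the Higgs potential. The three classes of terms listed in Sec. III C, and the power corrections at three loops, remain to be computed.

## Appendix A: Gauge corrections

In the appendices $m=\mu=1$ and $d=4-2\epsilon$. We define the average $\langle f\rangle=2\int_0^1(1-x)f(x)\,dx$ over the squared mass $x$ of a pair in a massless three-body decay.

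A factor $\ell$ multiplying a massless propagator of virtuality $t$ has spectral density $-[1/t]_+$. The phase-space weight is $(1-t)^2$ for a fermion pair and $F(t)=1-t^2+2t\ln t$ for three scalars. In the rate, therefore,

$$\ell\to\tfrac32\quad\text{(two fermions)},\qquad\ell\to\tfrac52\quad\text{(three scalars)}.\tag{A1}$$

Each virtual or real gauge contribution carries the product of the generators of two legs, and the light legs have identical kinematics. Charge conservation makes the relative correction linear in the Casimirs $C_\Phi$ and $\sum_iC_i$. It can thus be written as

$$\kappa\Big[C_\Phi\,\delta_h+\tfrac12\Big(\sum_iC_i-C_\Phi\Big)\delta_p\Big].\tag{A2}$$

Here $\delta_p$ refers to a neutral parent with two daughters of opposite unit charge. The coefficient $\delta_h$ refers to a parent of unit charge with one charged daughter.

For two fermions, $\delta_p=17$ [16] and $\delta_h=27/2-4\pi^2/3$ [13]. These give the gauge term of Eq. (6).

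For scalars, the on-shell field renormalization vanishes in dimensional regularization. For charge flowing from $p$ to $p'$, with $q=p-p'$, the vertex correction in Feynman gauge is

$$\frac{\delta\mathcal A}{\mathcal A}=\kappa\left[4p\cdot p'\,C_0+B_0(p^2)+B_0(p'^2)-B_0(q^2)-\frac3\epsilon\right].\tag{A3}$$

Here $B_0$ and $C_0$ are Passarino–Veltman functions, and the last term is the counterterm. Real emission is given exactly by the eikonal current.

**Neutral parent.** Take a pair of unit invariant mass and remove the common factor $\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$. The virtual term without the counterterm is

$$-\frac4{\epsilon^2}-\frac2\epsilon-4+2\pi^2 .$$

Integrating $4s_{12}/(s_{13}s_{23})$ gives the real term

$$\frac{4\,\Gamma^2(-\epsilon)\Gamma(2-\epsilon)}{\Gamma(1-\epsilon)\Gamma(2-3\epsilon)}\ \to\ \frac4{\epsilon^2}+\frac8\epsilon+24-2\pi^2 .$$

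With the counterterm $-6/\epsilon$, the sum is 20. For squared mass $x$ it is $20-6\ln x$. Hence $\delta_p=\langle20-6\ln x\rangle=29$.

**Charged parent.** The two neutral daughters have a flat spectrum in $q^2$. The inclusive rate is finite at each $q^2$, so we may keep this spectrum flat in $d$ dimensions. With $\rho=1-q^2$, the Born measure is $\rho^{1-2\epsilon}d\rho$. Removing a factor $\Gamma(1+\epsilon)$, we have $4p\cdot p'=2\rho$ and

$$C_0=-\frac1\rho\left[\frac1{2\epsilon^2}-\frac{\ln\rho}\epsilon+\ln^2\rho+{\rm Li}_2(1-\rho)\right],\qquad B_0(1)-B_0(q^2)=-\frac{\rho\ln\rho}{1-\rho}.$$

The averaged virtual term is then $-2/\epsilon^2-2/\epsilon-4$.

For the emission of momentum $k$, let $p'+k$ have light-cone components $(\rho,\rho z)$, and put $2p\cdot k=\rho w$, with $0<z<w<1$. The squared current is $4(1-w)(w-z)/(\rho^2zw^2)$, and the measure is

$$\frac{\kappa}{\Gamma(1-\epsilon)}\,\rho^{3-4\epsilon}(1-z)\,[z(1-w)(w-z)]^{-\epsilon}\,d\rho\,dz\,dw .$$

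After the substitution $z=wr$, the integrals are Euler beta functions. The ratio to the Born rate, in units of $\kappa$, is

$$\frac{4(1-\epsilon)}{(1-2\epsilon)\Gamma(1-\epsilon)}\Big[{\rm B}(-2\epsilon,2-\epsilon){\rm B}(-\epsilon,2-\epsilon)-{\rm B}(1-2\epsilon,2-\epsilon){\rm B}(1-\epsilon,2-\epsilon)\Big].$$

After removing $\Gamma(1+\epsilon)$, this equals $2/\epsilon^2+8/\epsilon+29-4\pi^2/3$. Adding the virtual term and the counterterm gives $\delta_h=25-4\pi^2/3$. For three doublets, Eq. (A2) becomes $\kappa C_\Phi(54-4\pi^2/3)$, as in Eq. (7).

**Check.** Consider a current inserted between two fermion bilinears in position space. The identity ${\rm tr}[\not a\gamma^\mu\not b(\not a+\not b)]=4(a^2b^\mu+b^2a^\mu)$ shows that it acts like one charged scalar times a neutral system with a flat spectrum. The two values of $\delta_h$ can therefore differ only by the self-energy of the charged daughter.

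By Eq. (A1), this self-energy contributes $4+2\ell\to9$ for the scalar and $-1-\ell\to-5/2$ for the fermion. Indeed $25-9-5/2=27/2$, in agreement with Ref. [13].

## Appendix B: Two-loop Yukawa corrections

Exchange of $\Phi_i$ gives the fermion anomalous dimensions $\kappa\gamma$, with $\gamma_Q=(y_{t,i}^2+y_{b,i}^2)/2$, $\gamma_L=y_{\tau,i}^2/2$ and $\gamma_{f_R}=y_{f,i}^2$.

For light exchange, the fermion propagator is multiplied by $1-\kappa\gamma(2+\ell)$. By Eq. (A1), the rate changes by $-\frac72\kappa\gamma$. For heavy exchange only the residue contributes, and it changes by $2\kappa\gamma\int_0^1x\ln x\,dx=-\frac12\kappa\gamma$. Summing over the legs gives $-\frac74F_1-\frac14F_2$.

The vertex correction is

$$\delta\xi_t=\kappa\,y_{t,i}y_{b,i}\,\xi_b\,(2+i\pi+m_i^2C_0),$$

with $t\leftrightarrow b$ for $\delta\xi_b$. For the heavy doublet, ${\rm Re}\,C_0=\pi^2/6-{\rm Re\,Li}_2(2)=-\pi^2/12$.

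For the light doublet there is also the interference of emission from the two legs. It is constant over the Dalitz plot, because $\sum|\bar u\not k v|^2=2s_{13}s_{23}$ cancels both propagators. It adds 1 to twice the real part of the bracket.

The weight $6y_{t,i}y_{b,i}\xi_t\xi_b$ is thus multiplied by $5$ for $i=1$ and by $4-\pi^2/6$ for $i=2$, as in Eq. (6).

## Appendix C: Scalar integrals

With $w=u(1-u)$, the renormalized bubbles with $n$ heavy lines are

$$\mathcal B_0=2-\ln(-x),\qquad \mathcal B_1=2+\frac{1-x}x\ln(1-x),\qquad\mathcal B_2=-\int_0^1du\,\ln(1-wx).$$

Their averages are $b_n=\langle{\rm Re}\,\mathcal B_n\rangle$.

For $n\le2$, the sunrise has a massless line. The other two lines form a pair of squared mass $\sigma$. Above threshold its spectral density is $r_0=1$, $r_1=1-1/\sigma$ or $r_2=\sqrt{1-4/\sigma}$. Then

$$\frac{S_n(x)-S_n(0)}x=\frac78+\lim_{R\to\infty}\left[\int^Rd\sigma\,r_n(\sigma)\sum_{k\ge1}\frac{x^{k-1}}{k(k+1)\sigma^k}-\frac12\ln R\right].\tag{C1}$$

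The series stands for the subtracted bubble with squared masses $0$ and $\sigma$, divided by $x$. The constant $7/8$ arises at large $\sigma$ and is independent of the masses. It is fixed by $n=0$, where the bracket equals $3/4+\ell/2$.

The moments $\int r_n\sigma^{-k}d\sigma$ for $k=1$ are $\ln R-1$ if $n=1$ and $\ln R-2$ if $n=2$. For $k\ge2$ they are $1/[k(k-1)]$ and $\omega_{k-1}$, where $\omega_j=j^{-1}\int_0^1w^jdu$. Therefore

$$A_1=\frac38+\sum_{k\ge2}\frac1{k^2(k^2-1)},\qquad D_1=\frac38+\sum_{k\ge2}\frac1{k(k^2-1)},$$

$$A_2+\frac18=\frac{b_2}2=\sum_{j\ge1}\frac{\omega_j}{(j+1)(j+2)},\qquad D_2+\frac18=\sum_{j\ge1}\frac{\omega_j}{j+2}.$$

The last two sums follow by partial fractions from

$$-\int_0^1du\left\{\ln(1-w),\ \frac{\ln(1-w)}w,\ \frac{\ln(1-w)+w}{w^2}\right\}=\left\{2-\frac\pi{\sqrt3},\ \frac{\pi^2}9,\ 2-\frac{2\pi}{\sqrt3}+\frac{2\pi^2}9\right\}.$$

For $n=3$ we use the known equal-mass values [17]: $S_3(1)=-35/8$, $S_3'(1)=-3/8$ and $S_3(0)=2\sqrt3\,{\rm Cl}_2(\pi/3)-15/2$. This completes Table I.

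Now insert a fermion bubble into one line of the sunrise. A cut exists only if the other two lines are light. The dressed line has spectral density $\kappa T_{ij}\,t/[(t-m_i^2)(t-m_j^2)]$. For $ij=11$, Eq. (A1) gives the factor $-(2+\ell)\to-9/2$. For $ij=12$ and $22$ the factors are

$$\int_0^1\frac{F(t)\,dt}{t-1}=\frac{\pi^2}3-\frac72,\qquad\int_0^1\frac{tF(t)\,dt}{(t-1)^2}=\frac{2\pi^2}3-\frac{13}2 .$$

Inserting $T_{ij}$ into the contraction (4) gives the three weights $\frac32N_{22}^{(0)}T_{11}$, $N_{12}^{(1)}T_{12}$ and $\frac12N_{22}^{(1)}T_{22}$. The products are the terms used in Eqs. (7) and (8).

## Appendix D: Three-loop top-quark contributions

### 1. Box diagram

Place the quartic vertex at the origin of Euclidean space. Three scalar lines join it to consecutive corners $x_1,x_2,x_3$ of a fermion box. The fourth corner $x$ carries the other external leg.

The colour and isospin sums give the weight $W=9\xi_t\Lambda_{2k,lr}\,y_{t,k}y_{t,l}y_{t,r}$, where line $l$ ends on the middle corner $x_2$. Through order $\xi_t^2$ there are three cases:

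- no heavy line, with $W=9Z_6\xi_ty_t^3$;
- a heavy outer line, with $W=9(Z_3+Z_4)\xi_t^2y_t^2$;
- a heavy middle line, with $W=9Z_5\xi_t^2y_t^2$.

A corner with a massless scalar line can be integrated by the star–triangle identity [18],

$$\int d^4z\,\frac{\not a-\not z}{(a-z)^4}\,\frac1{(z-c)^2}\,\frac{\not z-\not b}{(z-b)^4}\ \propto\ \frac{(\not a-\not c)(\not c-\not b)}{(a-b)^2(a-c)^2(c-b)^2}.$$

For the middle case, apply it to $x_1$ and $x_3$. For the outer case, with $x_1$ heavy, apply it to $x_3$ and then to $x_2$. Both give

$$\frac1{x^2}\int d^4z\,\frac{\Delta(z)}{z^2\,(x-z)^4},$$

where $\Delta$ is the propagator of the remaining scalar line.

This is a chain of two bubbles in parallel with one massless line. Its two subdivergences are logarithmic: the two-loop vertex at $z=0$ and the box at $z=x$. Renormalization can therefore only add constants $c_1$ and $c_2$ to the bubbles. The contribution to $G_3$ is

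$$\frac{2W}\pi\,{\rm Im}\,\big\langle(\mathcal B_n+c_1)(\mathcal B_0+c_2)\big\rangle,\qquad n=0,1 .\tag{D1}$$

The constants are independent of the masses. They are fixed by the $\overline{\rm MS}$ subgraphs with zero momentum at the corners already integrated.

The Yukawa vertex at zero momentum contributes $2WU$, which also fixes the prefactor of Eq. (D1). Here, with $m_j$ the mass of the line ending on $x_j$,

$$U=\int_{k,l}\frac{k\cdot l}{k^2l^2\,(k^2+m_1^2)\,((k-l)^2+m_2^2)\,(l^2+m_3^2)} .$$

Integrating the massless loop first gives, up to $1+O(\epsilon^2)$, $U=[2\epsilon(1-\epsilon)]^{-1}$ for a heavy middle line. For a heavy outer line there is an extra factor $1/(1-2\epsilon)$. The finite parts $1/2$ and $3/2$ must equal $\mathcal B_1(0)+c_1=1+c_1$.

The box with momentum $q$ entering at the remaining corner has integrand $1/[k^2(k+q)^2]$ in the middle case. In the outer case the integrand is $k\cdot(k+q)/[k^4(k+q)^2]$, whose integral is $1-\epsilon$ times the first. Thus

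$$(c_1,c_2)=(-\tfrac12,\,0)\ \ \text{(middle)},\qquad(c_1,c_2)=(\tfrac12,\,-1)\ \ \text{(outer)}.$$

For the massless diagram, both representations give $2W(2b_0-\frac12)=13W$, as they must. For one heavy line, Eq. (D1) gives $2W(b_1+c_1)$. Together these results are Eq. (9).

### 2. Terms without quartic couplings

To the order needed, $\Pi_{ij}=y_{t,i}y_{t,j}\,\Pi_{\rm SM}/y_t^2$. Equation (2) then gives

$$\Pi=(\xi_t/y_t)^2\,p^2\,(1-P),\qquad P=(1+\Pi_{\rm SM}/p^2)^{-1}.$$

Put $a_t=\kappa y_t^2$ and $a_s=\kappa g_s^2$. The renormalization group equation reads $\partial_\ell P=-\mathcal DP$. From Ref. [15], with six flavours,

$$\mathcal D=a_t\left(\tfrac92a_t-8a_s-12a_t^2+36a_ta_s-108a_s^2\right)\partial_{a_t}-7a_s^2\,\partial_{a_s}+\gamma,$$

$$\gamma=3a_t-\tfrac{27}4a_t^2+20a_ta_s+\left(\tfrac{789}{16}+9\zeta(3)\right)a_t^3+\left(\tfrac{15}2-72\zeta(3)\right)a_t^2a_s+\left(\tfrac{622}3-24\zeta(3)\right)a_ta_s^2 .$$

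We also need $\Pi_{\rm SM}/p^2$ at $\ell=0$ through two loops. The one-loop term is $6a_t$, and the QCD term is $(131-48\zeta(3))a_ta_s$ [14].

The two-loop Yukawa term comes only from self-energy insertions. With the massless one-loop function $G(a,b)$, it is

$$-\tfrac92a_t^2\,G(1,1)\left[\frac{2-2\epsilon}{2-3\epsilon}\,G(1+\epsilon,1)-\frac1\epsilon\right]=-\tfrac92a_t^2\left(-\frac1{2\epsilon^2}+\frac3{4\epsilon}+\frac{57}8\right).$$

Hence

$$P_0\equiv P|_{\ell=0}=1-6a_t+\tfrac{1089}{16}a_t^2-(131-48\zeta(3))\,a_ta_s .$$

At $\ell=i\pi$ we obtain

$$-\frac1\pi\,{\rm Im}\,P=\mathcal DP_0-\frac{\pi^2}6\,\mathcal D^3P_0 .\tag{D2}$$

Its second-order part, $3a_t(-\frac{69}4a_t+\frac{68}3a_s)$, agrees with Eq. (6). At third order,

$$\mathcal DP_0\supset\left(\tfrac{15657}{16}+9\zeta(3)\right)a_t^3+(288\zeta(3)-2400)\,a_t^2a_s+\left(\tfrac{8461}3-744\zeta(3)\right)a_ta_s^2,$$

$$\mathcal D^3P_0=270a_t^3-540a_t^2a_s+360a_ta_s^2 .$$

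These give Eq. (10).

**Check.** Take $\xi_t=\theta y_t$ and $Z_6=\theta Z_1$ with small $\theta$, and let the other quartic couplings vanish. The heavy doublet then decays only by mixing with the SM doublet, so Eq. (D2) must also reproduce the terms with $Z_1$. Equations (7)–(9) give

$$G_3\supset\theta^2\left(-63Z_1^3-108Z_1^2y_t^2+117Z_1y_t^4\right).$$

Equation (D2) gives the same three coefficients when we add $-\frac{39}8\kappa^2Z_1^2$ to $P_0$ and restore the terms of Ref. [15] with $\lambda=Z_1/2$.
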